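\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathsf{id}}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Com}{\mathsf{Com}}

\title[Globalization and exactness]{Globalization for geometric partial comodules as an exactness property}
\author{Claude}
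\date{Autonomous unpublished manuscript}
\keywords{Globalization; geometric partial comodule; partial action; partial map; extensive category; topos; flatness.}
\subjclass[2020]{16T15, 16W22, 18E08, 18M05}

\begin{document}

\begin{abstract}
We determine when all geometric partial comodules in a monoidal category are globalizable, provided that the category is additive or opposite to a lextensive one and that the tensor product distributes over finite sums. In the abelian case this happens exactly when every object is flat. For partial actions of internal monoids in a countably extensive category it happens exactly when the category is Barr-exact, which yields a characterization of Grothendieck toposes. In an arbitrary monoidal category, every geometric partial comodule becomes globalizable after a Yoneda embedding.
\end{abstract}

\maketitle

\section{Introduction}

Restricting an action to a subobject which is not invariant produces a partial action, and the globalization problem asks whether all partial actions are of this form. The answer is positive for groups acting on sets and on topological spaces \cite{Abadie,KL}, and for strong partial actions of monoids on sets \cite{MS,Hollings}. Hu and Vercruysse \cite{HV} placed these structures in a common framework, that of geometric partial comodules over a coalgebra in a monoidal category with pushouts. Saracco and Vercruysse \cite[Theorem 3.5]{SV1} then proved that such a comodule is globalizable if and only if a certain equalizer of global comodules exists and a certain square is a pushout.

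This criterion concerns one comodule at a time, and its two conditions have since been examined one category at a time. They always hold for partial actions on sets, while they may fail for topological spaces \cite{SV2} and for algebras \cite{SV1}. They hold over flat coalgebras in abelian categories \cite{SV3}. Khrypchenko and Klock \cite{KK} obtained a parallel criterion for an ordinary monoid acting partially on an object of a category with pullbacks. A different notion, the enveloping action of a Hopf algebra on an algebra, has been treated in braided categories in \cite{CP}. Before all of these, Hermida and Mateus \cite[\S5]{HM} had studied saturated partial algebras over a monad, which are closely related to geometric partial modules, and had recovered them from their enveloping algebras under exactness assumptions on the ambient category.

In this paper we ask in which monoidal categories the two conditions of \cite{SV1} are always satisfied. We show that this is an exactness property, and we identify it in the two settings from which most examples come. Our main results are necessary and sufficient conditions on the category itself. To our knowledge, only sufficient conditions and individual counterexamples were available before.

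We recall the definitions in \S\ref{ssec:prel}, in the dual language of modules. In \S\ref{ssec:her} we consider the coequalizers which remain coequalizers in the category of partial maps. In \S\ref{ssec:desc} we replace the second condition of \cite{SV1} by a factorization of partial maps and we deduce a sufficient condition valid in every monoidal category (Theorem \ref{thm:suff}). This part is close in spirit to \cite[Theorem 5.9]{HM}. It applies to toposes, to varieties and to exact Mal'cev categories, and it shows that every geometric partial module is the restriction of a global module in presheaves (Corollary \ref{cor:yoneda}).

The converses are proven in \S\ref{ssec:ext} and \S\ref{ssec:add}. Theorem \ref{thm:ext} states that in a lextensive category with distributive tensor product our sufficient condition is also necessary. For the cartesian product in a countably extensive category it amounts to Barr-exactness, so that globalization can replace the exactness axiom in Giraud's theorem (Corollary \ref{cor:giraud}). Theorem \ref{thm:add} gives the answer for additive categories. It provides a converse to the theorem of \cite{SV3}: in an abelian monoidal category, all geometric partial comodules are globalizable if and only if all objects are flat. Over a commutative ring, this means that the ring is von Neumann regular.

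The examples in \S\ref{ssec:ex} include a non-globalizable partial comodule over $\Z$. They also show that Theorem \ref{thm:ext} does not extend to arbitrary monoidal categories.

\section{Geometric partial modules and partial maps}

\subsection{Preliminaries}\label{ssec:prel}

Throughout, $(\cD,\ot,\I)$ is a monoidal category with pullbacks, which we treat as strict. Geometric partial comodules over a coalgebra in $\cC$ are the same as geometric partial modules over an algebra in $\cD=\cC^{\mathrm{op}}$. We give all proofs for modules.

A \emph{partial map} $V\pto Z$ is an isomorphism class of spans consisting of a monomorphism $m:U\mono V$ and a morphism $f:U\to Z$. Partial maps compose by pullback and form a category $\Par(\cD)$, which contains $\cD$ as the subcategory of \emph{total} maps. We write $m^{-1}:V\pto U$ for the span $(m,\id_U)$, so that the span above is $fm^{-1}$.

Let $(M,\mu,u)$ be an algebra in $\cD$. Given a monomorphism $\pi:P\mono X\ot M$ and a morphism $\rho:P\to X$, put $\alpha=\rho\pi^{-1}:X\ot M\pto X$ and $\eta=X\ot u$, and consider the morphisms of free right modules
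\begin{equation}\label{eq:pair}
d_0=\rho\ot M,\quad d_1=(X\ot\mu)(\pi\ot M)\ :\ P\ot M\to X\ot M.
\end{equation}

\begin{definition}[\cite{HV}]
The datum $(X,P,\pi,\rho)$ is a \emph{geometric partial module} if, in $\Par(\cD)$,
\[
\text{(GP1)}\quad \alpha\eta=\id_X,\qquad\qquad \text{(GP2)}\quad \alpha d_0=\alpha d_1 .
\]
\end{definition}

These are the duals of the axioms in \cite[\S2.1]{SV1}. Indeed, $P$ is the object denoted there by $X\bullet M$, and the domains of $\alpha d_0$ and $\alpha d_1$ are $(X\bullet M)\bullet M$ and $X\bullet(M\bullet M)$. Axiom (GP1) provides $e:X\to P$ with $\pi e=\eta$ and $\rho e=\id_X$. The pair \eqref{eq:pair} is therefore reflexive, with common section $e\ot M$.

\begin{definition}[\cite{SV1}]
A \emph{globalization} of $X$ is a global module $(Y,\delta)$ with a morphism $\epsilon:X\to Y$ such that
\begin{enumerate}
\item[(GL1)] $\delta(\epsilon\ot M)\pi=\epsilon\rho$;
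\item[(GL2)] this commutative square is a pullback;
\item[(GL3)] for each global module $Y'$, any $X\to Y'$ satisfying (GL1) factors through $\epsilon$ by a unique morphism of modules.
\end{enumerate}
We say that $\cD$ has the \emph{globalization property} if every geometric partial module over every algebra in $\cD$ has a globalization.
\end{definition}

By \cite[Lemma 3.2]{SV1}, $\epsilon$ is a monomorphism. Hence (GL1) and (GL2) read
\begin{equation}\label{eq:restr}
\alpha=\epsilon^{-1}\delta(\epsilon\ot M).
\end{equation}

\begin{theorem}[{\cite[Theorem 3.5]{SV1}}]\label{thm:SV}
A geometric partial module $X$ is globalizable if and only if
\begin{enumerate}
\item[(I)] the pair \eqref{eq:pair} has a coequalizer $\kappa:X\ot M\to Y$ in $\Mod_M$, and
\item[(II)] the commutative square $\kappa\pi=(\kappa\eta)\rho$ is a pullback in $\cD$.
\end{enumerate}
In this case $(Y,\kappa\eta)$ is the globalization.
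\end{theorem}

We will also use a standard fact \cite[Proposition 4.3.2]{Borceux}. If a pair of module morphisms has a coequalizer in $\cD$ which is preserved by $-\ot M$ and $-\ot M\ot M$, then this coequalizer lifts to a coequalizer in $\Mod_M$.

\subsection{Making quotients partial: hereditary coequalizers}\label{ssec:her}

The following terminology is borrowed from the hereditary pushouts of Kennaway \cite{Kennaway} and Heindel \cite{Heindel}.

\begin{definition}
A coequalizer in $\cD$ is \emph{hereditary} if it is also a coequalizer in $\Par(\cD)$. We say that $\cD$ satisfies condition (H) if coequalizers of reflexive pairs exist in $\cD$, are hereditary, and are preserved by $-\ot W$ for every object $W$.
\end{definition}

\begin{remark}\label{rem:total}
Suppose that a total map $q$ is a coequalizer in $\Par(\cD)$ of two total maps. Then it is also their coequalizer in $\cD$. Indeed, if $\beta=fm^{-1}$ and $\beta q$ is total, then $q$ factors through $m$, so $mm^{-1}q=q$. This gives $mm^{-1}=\id$, and thus $\beta$ is total.
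\end{remark}

In an elementary topos all coequalizers are hereditary, because partial map classifiers provide a right adjoint to $\cD\to\Par(\cD)$ (see \cite[\S A2.4]{Elephant}). Further examples come from the classical construction of the equivalence relation generated by a relation.

Recall that a category with finite limits is \emph{regular} if kernel pairs have coequalizers and regular epimorphisms are stable under pullback. It is \emph{Barr-exact} if, in addition, every equivalence relation is a kernel pair. Call a family $(T_i\to T)$ a \emph{cover} if, for every $T'\to T$, the morphisms $T_i\times_TT'\to T'$ do not all factor through one proper subobject of $T'$. In a regular category, each regular epimorphism is a cover.

\begin{proposition}\label{prop:her}
Let $\cD$ be Barr-exact and let $p_0,p_1:E\to V$ be a reflexive pair with image $R\mono V\times V$. Put $R_0=RR^{\mathrm{op}}$ and $R_{k+1}=R_kR_k$. Suppose that these relations have a union $\bar R$ which they cover. Then the pair has a hereditary coequalizer, which is preserved by every functor $-\times W$.

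The hypothesis holds if $R$ is an equivalence relation, hence always in a Mal'cev category. It also holds if $\cD$ is a finitary variety, or if $\cD$ has pullback-stable countable coproducts.
\end{proposition}

\begin{proof}
We first note that two partial maps $T\pto Z$ which agree on a cover are equal. If $U$ and $U'$ are their domains, then the pullback of the cover to $U$ factors through $U\cap U'$. So $U\subseteq U'$, and by symmetry $U=U'$. The same pulled back cover factors through the equalizer of the two morphisms $U\to Z$, so these coincide.

The $R_k$ form an increasing chain of reflexive and symmetric relations containing $R$, so $\bar R$ is reflexive and symmetric. The objects $R_k\times_VR_l$ cover $\bar R\times_V\bar R$ and $R_kR_l\subseteq\bar R$, so $\bar R$ is transitive. Thus $\bar R$ is the kernel pair of a regular epimorphism $q:V\to Q$, and $qp_0=qp_1$.

Let $\varphi:V\pto Z$, given by $f:U\to Z$, satisfy $\varphi p_0=\varphi p_1$. By the first paragraph, $\varphi$ coequalizes in turn the projections of $R$, of each $R_k$, and of $\bar R$. Let $U'\mono Q$ be the image of $U$. The morphism $U\times_QV\to q^{-1}(U')$ is a regular epimorphism, and it factors through $U$ because $\varphi$ coequalizes $\bar R$. Hence $q^{-1}(U')=U$. Moreover, $f$ coequalizes the kernel pair of the regular epimorphism $U\to U'$. So it induces $U'\to Z$, that is, a partial map $\beta:Q\pto Z$ with $\beta q=\varphi$. This $\beta$ is unique, since $q$ is a cover. By Remark \ref{rem:total}, $q$ is a hereditary coequalizer.

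For the pair $(p_0\times W,p_1\times W)$ the corresponding chain is $R_k\times W$. It covers $\bar R\times W$, which is the kernel pair of the regular epimorphism $q\times W$. So $q\times W$ is the coequalizer of this pair.

In the cases listed, $\bar R$ is respectively $R$, the set-theoretic union of the $R_k$, and the image of $\coprod_kR_k\to V\times V$.
\end{proof}

For the cartesian product, condition (H) in turn forces exactness.

\begin{proposition}\label{prop:exact}
If $\cD$ has finite limits and $(\cD,\times)$ satisfies \textup{(H)}, then $\cD$ is Barr-exact.
\end{proposition}

\begin{proof}
Kernel pairs are reflexive, so they have coequalizers. Let $q:V\to Q$ be a hereditary coequalizer of $p_0,p_1:E\to V$ and let $j:Q'\mono Q$ be a monomorphism. Pulling back along $j$, we obtain $p_k':E'\to V'$ and $q':V'\to Q'$, together with $m:V'\mono V$ and $m_E:E'\mono E$. They satisfy
\[
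m^{-1}p_k=p_k'm_E^{-1}\qquad\text{and}\qquad j^{-1}q=q'm^{-1}.
\]
If $\varphi p_0'=\varphi p_1'$ in $\Par(\cD)$, then $\varphi m^{-1}$ coequalizes $p_0$ and $p_1$. So $\varphi m^{-1}=\beta q$ for some $\beta$, and $\varphi=\beta jq'$. If $\gamma q'=\gamma'q'$, then $\gamma j^{-1}q=\gamma'j^{-1}q$, whence $\gamma=\gamma'$. By Remark \ref{rem:total}, $q'$ is a coequalizer in $\cD$.

Now let $q$ be any regular epimorphism, regarded as the coequalizer of its kernel pair. Its pullback along $g:T\to Q$ is the pullback of the hereditary coequalizer $q\times T$ along the graph $T\mono Q\times T$ of $g$. It is therefore a regular epimorphism, and $\cD$ is regular.

Finally, let $R$ be an equivalence relation on $V$, with projections $p_0,p_1$ and coequalizer $q$. Let $\chi$ be the partial map from $V\times V$ to the terminal object whose domain is $R$. Symmetry and transitivity give $\chi(p_0\times V)=\chi(p_1\times V)$, so $\chi$ factors through $q\times V$. If $x,y:T\to V$ satisfy $qx=qy$, then $\chi(x,y)=\chi(y,y)$ is total, which means that $(x,y)$ factors through $R$. Thus $R$ is the kernel pair of $q$.
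\end{proof}

\section{The globalization question}

\subsection{Globalization by descent}\label{ssec:desc}

We begin by showing that the pullback condition in Theorem \ref{thm:SV} can be replaced by the mere existence of a factorization.

\begin{lemma}\label{lem:desc}
Suppose that $X$ satisfies \textup{(I)}. Then it satisfies \textup{(II)} if and only if $\alpha=\beta\kappa$ for some partial map $\beta:Y\pto X$.
\end{lemma}

\begin{proof}
Put $\epsilon=\kappa\eta$. If (II) holds, take $\beta=\epsilon^{-1}$. Conversely, if $\alpha=\beta\kappa$, then $\beta\epsilon=\alpha\eta=\id_X$. Let $v:T\to X\ot M$ and $x:T\to X$ satisfy $\kappa v=\epsilon x$. Then $\alpha v=\beta\epsilon x=x$. This says that $v=\pi w$ and $x=\rho w$ for some $w:T\to P$, which is unique because $\pi$ is a monomorphism.
\end{proof}

\begin{theorem}\label{thm:suff}
Let $X$ be a geometric partial $M$-module. If the pair \eqref{eq:pair} has a hereditary coequalizer in $\cD$ which is preserved by $-\ot M$ and $-\ot M\ot M$, then $X$ is globalizable. In particular, condition \textup{(H)} implies the globalization property.
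\end{theorem}

\begin{proof}
The coequalizer lifts to $\Mod_M$, so (I) holds. By (GP2) and heredity, $\alpha$ factors through it. Apply Lemma \ref{lem:desc} and Theorem \ref{thm:SV}.
\end{proof}

\begin{corollary}\label{cor:positive}
\begin{enumerate}
\item Let $\cD$ be an elementary topos, a finitary variety or a Barr-exact Mal'cev category, with any monoidal structure. If $-\ot M$ preserves reflexive coequalizers, then all geometric partial $M$-modules are globalizable.
\item In a Barr-exact category with the cartesian product, all geometric partial modules over an internal group are globalizable.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{thm:suff} and \S\ref{ssec:her}. For (2), applying $\cD(T,-)$ turns $X$ into a partial action of a group on a set. It turns \eqref{eq:pair} into the usual equivalence relation, in which $(y,h)\sim(x,g)$ if and only if $x\cdot(gh^{-1})$ is defined and equal to $y$. So \eqref{eq:pair} is an equivalence relation in $\cD$, and Proposition \ref{prop:her} and Theorem \ref{thm:suff} apply.
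\end{proof}

The next consequence needs no exactness hypothesis. It shows that any obstruction to globalization disappears in a larger monoidal category. Smallness can be arranged by enlarging the universe.

\begin{corollary}\label{cor:yoneda}
Let $\cD$ be a small monoidal category with pullbacks and let $\mathsf y:\cD\to\widehat\cD$ be its Yoneda embedding into presheaves, endowed with Day convolution. For every geometric partial $M$-module $X$, the geometric partial $\mathsf yM$-module $\mathsf yX$ is globalizable.
\end{corollary}

\begin{proof}
The functor $\mathsf y$ is strong monoidal and preserves pullbacks, so it preserves (GP1) and (GP2). The category $\widehat\cD$ is a topos and Day convolution preserves colimits in each variable \cite{Day}. Apply Corollary \ref{cor:positive}(1).
\end{proof}

\subsection{Globalization versus exactness}\label{ssec:ext}

A category is \emph{lextensive} if it has finite limits and finite coproducts, and the latter are disjoint and stable under pullback \cite{CLW}. In such a category, a subobject of $A+B$ is in a unique way the sum of a subobject of $A$ and a subobject of $B$. Hence finite coproducts are also coproducts in $\Par(\cD)$, and partial maps can be defined and compared summand by summand. We write $\varnothing$ for a partial map whose domain is the initial object. Since the initial object is strict, any composite involving $\varnothing$ is again $\varnothing$.

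\begin{theorem}\label{thm:ext}
Let $\cD$ be a lextensive monoidal category in which $\ot$ preserves finite coproducts in each variable. The following are equivalent:
\begin{enumerate}
\item $\cD$ has the globalization property;
\item $\cD$ satisfies \textup{(H)};
\item all coequalizers exist in $\cD$, are hereditary, and are preserved by every $-\ot W$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Theorem \ref{thm:suff}. Assume (1) and fix an arbitrary pair $p_0,p_1:E\to V$.

Put $G=V+E$, with injections $i:V\to G$ and $i_E:E\to G$. For $k=0,1$, set
\[
r_k=[\id_V,p_k]:G\to V\qquad\text{and}\qquad\sigma_k=ir_k:G\to G.
\]
Then $r_ki=\id_V$, $\sigma_l\sigma_k=\sigma_k$ and $\sigma_ki_E=ip_k$. Let $F=\{1,s_0,s_1,n\}$ be the monoid in which $s_ks_l=s_k$ and $n$ is a two-sided zero. The coproduct $\I[F]$ of four copies of $\I$ is an algebra, whose modules are the objects with a right action of $F$. For $a\in F$, we denote by $\delta_a$ and $\alpha_a$ the components of a global action $\delta$ and of a partial action $\alpha$.

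\smallskip
\emph{Step 1: the pair has a coequalizer.} Define $\alpha:G\ot\I[F]\pto G$ by $\alpha_1=\id_G$, $\alpha_{s_k}=\sigma_k$ and $\alpha_n=\varnothing$. Axiom (GP1) is clear. Axiom (GP2) asks that $\alpha_b\alpha_a=\alpha_{ab}$ for $a\neq n$ and all $b\in F$, which holds. Let $\epsilon:G\to Y$ be the globalization. The idempotent $\delta_n$ of $Y$ splits because $\cD$ has equalizers. Let $c:Y\to Q$ be the resulting retraction.

For every object $Z$, composition with $c$ identifies morphisms $Q\to Z$ with morphisms $h:Y\to Z$ such that $h\delta_n=h$. As $n$ is a zero, these are the module morphisms from $Y$ to $Z$ with the trivial action. By (GL3), composition with $\epsilon$ identifies them with the morphisms $g:G\to Z$ such that $g\sigma_0=g=g\sigma_1$. Composition with $i$ identifies the latter with the morphisms $g':V\to Z$ such that $g'p_0=g'p_1$, the inverse being $g'\mapsto g'r_0$. So $q=c\epsilon i:V\to Q$ is a coequalizer of $p_0$ and $p_1$.

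\smallskip
\emph{Step 2: every $\varphi:V\ot W\pto Z$ with $\varphi(p_0\ot W)=\varphi(p_1\ot W)$ factors through $q\ot W$.} Let $*$ be the terminal object and put $S=W+*$. We make
\[
M=\I[F]+S
\]
into an algebra containing $\I[F]$ as follows. Each $a\in F$ multiplies $S$ as the identity, on either side, and the product on $S$ is the composite $S\ot S\to *\to S$. On a summand of $M\ot M\ot M$ with exactly one factor $S$, both triple products are the identity of $S$. On a summand with at least two such factors, both are the morphism to $*$ followed by the injection. So $M$ is associative, with unit $1\in F$.

The hypothesis on $\varphi$ gives $\varphi(r_0\ot W)=\varphi(r_1\ot W)$. Call this partial map $\psi:G\ot W\pto Z$, and write $\psi=fm^{-1}$ with $m:U\mono G\ot W$. Then
\begin{equation}\label{eq:psi}
\psi(\sigma_k\ot W)=\psi\qquad\text{and}\qquad\psi(i\ot W)=\varphi.
\end{equation}
Let $X=G+Z$, with injections $\iota_G$ and $\iota_Z$. Define $\alpha:X\ot M\pto X$ by
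\[
\alpha_1=\id_X,\qquad\alpha_{s_k}=\sigma_k+\id_Z,\qquad\alpha_n=\iota_Z\iota_Z^{-1},
\]
and by letting $\alpha_S:X\ot S\pto X$ be $\iota_Z\psi$ on the summand $G\ot W$ and $\varnothing$ on the summands $G\ot *$ and $Z\ot S$. The domain of $\alpha$ is $P=X+X+X+Z+U$, and (GP1) is clear. We check (GP2) on the tensor product of each summand of $P$ with each summand of $M$.
\begin{itemize}
\item On the copy of $X$ indexed by $a\in\{1,s_0,s_1\}$, we need $\alpha_b\alpha_a=\alpha_{ab}$ for $b\in F$, and $\alpha_S(\alpha_a\ot S)=\alpha_S$. These follow from $\sigma_l\sigma_k=\sigma_k$, from \eqref{eq:psi}, and from the fact that $\alpha_a$ is the sum of an endomorphism of $G$ and of $\id_Z$.
\item On the summand $Z$, both sides are $\iota_Z$ for $b\in F$. For $S$, both are $\alpha_S(\iota_Z\ot S)$.
\item On the summand $U$, both sides are $\iota_Zf$ for $b\in F$. On $U\ot S$, the morphism $d_0$ factors through $Z\ot S$ and $d_1$ factors through $G\ot *$, so both sides are $\varnothing$.
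\end{itemize}
Thus $X$ is a geometric partial $M$-module.

Let $\epsilon:X\to Y$ now denote the globalization of $X$, and let $\delta_W:Y\ot W\to Y$ be the component of the action at $W$. From (GL1) and $s_kn=n$ we get
\[
\delta_n\epsilon\iota_G\sigma_k=\delta_n\delta_{s_k}\epsilon\iota_G=\delta_n\epsilon\iota_G.
\]
Composing with $i_E$ shows that $\delta_n\epsilon\iota_Gi$ coequalizes $p_0$ and $p_1$. So $\delta_n\epsilon\iota_Gi=hq$ for some $h:Q\to Y$. Since $n$ multiplies $W$ as the identity, $\delta_W(\delta_n\ot W)=\delta_W$. By \eqref{eq:restr} and \eqref{eq:psi},
\[
\iota_Z^{-1}\epsilon^{-1}\delta_W(h\ot W)(q\ot W)=\iota_Z^{-1}\epsilon^{-1}\delta_W(\epsilon\iota_Gi\ot W)=\iota_Z^{-1}\iota_Z\psi(i\ot W)=\varphi,
\]
which is the required factorization.

\smallskip
\emph{Step 3: the factorization is unique.} Let $\beta_1,\beta_2:Q\ot W\pto Z$ agree after composition with $q\ot W$. Since $q$ is an epimorphism in $\cD$, the codiagonal $\nabla:Q+Q\to Q$ is the coequalizer of $\iota_1q,\iota_2q:V\to Q+Q$. Apply Step 2 to this new pair and to the partial map $[\beta_1,\beta_2]:(Q+Q)\ot W\pto Z$. We find that $[\beta_1,\beta_2]$ factors through $\nabla\ot W$, so $\beta_1=\beta_2$.

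\smallskip
Therefore $q\ot W$ is a coequalizer in $\Par(\cD)$ for every $W$, including $W=\I$. By Remark \ref{rem:total}, (3) holds.
\end{proof}

\begin{corollary}\label{cor:giraud}
Let $\cD$ be a lextensive category with the cartesian product.
\begin{enumerate}
\item If $\cD$ has the globalization property, then it is Barr-exact.
\item If $\cD$ has pullback-stable countable coproducts, then it has the globalization property if and only if it is Barr-exact.
\item Suppose that $\cD$ is locally small, has a small separating set, and has small coproducts which are disjoint and pullback-stable. Then it has the globalization property if and only if it is a Grothendieck topos.
\end{enumerate}
\end{corollary}

\begin{proof}
Products distribute over finite coproducts in a lextensive category, so Theorem \ref{thm:ext} applies. Part (1) follows from Proposition \ref{prop:exact}, and (2) then follows from Proposition \ref{prop:her}. By Giraud's theorem \cite[Theorem C2.2.8]{Elephant}, a category as in (3) is a Grothendieck topos exactly when it is Barr-exact.
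\end{proof}

\begin{remark}
Suppose that $\cD$ is lextensive and cartesian closed. Then $-\times W$ preserves coequalizers, so Steps 2 and 3 are only needed for $W=*$, in which case $M$ is a constant monoid with six elements. Hence globalization for two fixed finite monoids, of orders four and six, implies globalization for all internal monoids.
\end{remark}

\subsection{Globalization versus flatness}\label{ssec:add}

In this subsection $\cD$ is additive with kernels and $\ot$ is additive in each variable. No exactness of $\ot$ is assumed. A \emph{submodule} of $X\ot M$ is a monomorphism $j:N\mono X\ot M$ in $\cD$ such that $(X\ot\mu)(j\ot M)$ factors through $j$. Then $N$ is a module and $j$ is a morphism of modules.

\begin{lemma}\label{lem:add}
Up to isomorphism, the geometric partial $M$-module structures on $X$ correspond to the submodules $j:N\mono X\ot M$ for which $(\eta,j):X\oplus N\to X\ot M$ is a monomorphism. Here $P=X\oplus N$, $\pi=(\eta,j)$ and $\rho$ is the projection. Such a structure is globalizable if and only if $j$ has a cokernel $\kappa$ in $\Mod_M$ and $j$ is the kernel of $\kappa$ in $\cD$.
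\end{lemma}

\begin{proof}
Axiom (GP1) says exactly that the datum has the stated form, with $N=\ker\rho$. Put $m=(X\ot\mu)(j\ot M)$. On $P\ot M=(X\ot M)\oplus(N\ot M)$ we have $d_0=(\id,0)$ and $d_1=(\id,m)$.

If (GP2) holds, then its restriction to $N\ot M$ shows that $\alpha m$ is total and zero, so $m$ factors through $j$. Conversely, suppose that $m$ factors through $j$, and let $v:T\to X\ot M$ and $w:T\to N\ot M$. Then $v+mw$ factors through $\pi$ if and only if $v$ does, and the two factorizations have the same composite with $\rho$. This is (GP2).

Since $j=m(N\ot u)$ and $m$ factors through $j$, a morphism coequalizes $d_0$ and $d_1$ if and only if it annihilates $j$. So (I) says that $j$ has a cokernel $\kappa$ in $\Mod_M$. Condition (II) says that $\kappa(v-\eta x)=0$ only if $v-\eta x$ factors through $j$, which means that $j=\ker\kappa$.
\end{proof}

\begin{theorem}\label{thm:add}
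Let $\cD$ be an additive monoidal category with kernels, with $\ot$ additive in each variable. Then $\cD$ has the globalization property if and only if the following two conditions hold:
\begin{enumerate}
\item every monomorphism $a:A\mono B$ has a cokernel $q:B\to C$, and $a$ is the kernel of $q$;
\item for all such $a$ and all $W$, the morphism $q\ot W$ is a cokernel of $a\ot W$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) and (2) hold, then the cokernel in $\cD$ of a submodule lifts to $\Mod_M$, and Lemma \ref{lem:add} applies. Conversely, assume the globalization property.

\smallskip
\emph{Step 1: for any algebra $L$, every submodule $N$ of a free module $X\ot L$ has a cokernel $h$ in $\Mod_L$, and $N=\ker h$ in $\cD$.} Let $M=\I\times L$ be the product algebra. Idempotents split in $\cD$, so $\Mod_M\simeq\cD\times\Mod_L$, and the free module $X\ot M=X\oplus(X\ot L)$ corresponds to $(X,X\ot L)$. The first component of $\eta$ is $\id_X$. Therefore the submodule $0\oplus N$ satisfies the injectivity condition of Lemma \ref{lem:add}, and the claim follows from that lemma.

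Taking $L=\I$ proves (1).

\smallskip
Fix $a$, $q$ and $W$. From now on let $L=\I\oplus\I\oplus W$, where the first summand is the unit and all products of the last two summands are zero. On an $L$-module $Y$, these two summands act by morphisms $\tau:Y\to Y$ and $\omega:Y\ot W\to Y$, which satisfy $\omega(\tau\ot W)=0$. A module morphism $h$ from $X\ot L=X\oplus X\oplus(X\ot W)$ to $Y$ has the form
\[
h=\big(h_0,\ \tau h_0,\ \omega(h_0\ot W)\big)\qquad\text{with } h_0:X\to Y.
\]
Let $N$ be a subobject of $X\ot L$, with first component $\ell:N\to X$. Then $N$ is a submodule if and only if both $(0,\ell,0)$ and $(0,0,\ell\ot W)$ factor through $N$. Below we describe subobjects by linear equations on generalized elements, that is, as kernels.

\smallskip
\emph{Step 2: $q\ot W$ is an epimorphism.} Let $f:C\ot W\to Z$ satisfy $f(q\ot W)=0$. Take $X=B\oplus C$, and let $N\subseteq X\ot L$ consist of the elements $\big((b,c),(b',c'),(w_B,w_C)\big)$ such that
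\[
qb=0,\qquad c+qb'=0,\qquad fw_C=0.
\]
The morphism $(0,\ell,0)$ factors through $N$ by the first equation. By the second, the $C$-component of $\ell$ factors through $q$, so $(0,0,\ell\ot W)$ factors through $N$ as well. By Step 1, $N$ is the kernel of a module morphism $h:X\ot L\to Y$. Write $h_0=(h_B,h_C)$.

Since $\big((a,0),0,0\big)$ factors through $N$, we have $h_B=\bar hq$ for some $\bar h:C\to Y$. Since $\big((0,-q),(\id_B,0),0\big)$ factors through $N$, we have $h_Cq=\tau h_B=\tau\bar hq$, and so $h_C=\tau\bar h$. It follows that
\[
\omega(h_C\ot W)=\omega(\tau\ot W)(\bar h\ot W)=0.
\]
Thus the whole summand $C\ot W$ lies in $\ker h=N$, which means that $f=0$.

\smallskip
\emph{Step 3: every $f:B\ot W\to Z$ with $f(a\ot W)=0$ factors through $q\ot W$.} Take $X=B\oplus Z$, and let $N$ consist of the elements $\big((b,z),(b',z'),(w_B,w_Z)\big)$ such that
\[
qb=0,\qquad z+fw_B=0.
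\]
Clearly $(0,\ell,0)$ factors through $N$. So does $(0,0,\ell\ot W)$, because the $B$-component of $\ell$ factors through $a=\ker q$. By Step 1, $N$ is the kernel of a module morphism $h$. Write $h_0=(h_B,h_Z)$.

As before, $h_B=\bar hq$. The morphism $h_Z$ is a monomorphism, because $\big((0,z),0,0\big)$ lies in $N$ only for $z=0$. Since $\big((0,-f),0,(\id_{B\ot W},0)\big)$ factors through $N$, we have
\[
h_Zf=\omega(\bar h\ot W)(q\ot W).
\]
By Step 2, the cokernel of $h_Z$ annihilates $\omega(\bar h\ot W)$. By (1), it follows that $\omega(\bar h\ot W)=h_Zf'$ for some $f'$. Cancelling $h_Z$ gives $f=f'(q\ot W)$.

\smallskip
Steps 2 and 3 prove (2).
\end{proof}

We now return to comodules. The ``if'' part of the next statement is due to Saracco and Vercruysse \cite{SV3}.

\begin{corollary}\label{cor:flat}
Let $\cC$ be an abelian monoidal category with $\ot$ additive in each variable. All geometric partial comodules over all coalgebras in $\cC$ are globalizable if and only if $-\ot W$ is left exact for every object $W$. For the category of modules over a commutative ring $k$, this holds if and only if $k$ is von Neumann regular.
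\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:add} to $\cD=\cC^{\mathrm{op}}$. Condition (1) is automatic, and condition (2) is left exactness in $\cC$. A commutative ring is von Neumann regular exactly when all its modules are flat.
\end{proof}

\subsection{Conclusions, examples and applications}\label{ssec:ex}

Theorems \ref{thm:ext} and \ref{thm:add} decide the globalization property for all lextensive and all additive categories with pullbacks and with a distributive tensor product. Outside these two classes we have only the sufficient condition of Theorem \ref{thm:suff}, and Example \ref{ex:reduced} shows that it is not always necessary. For one fixed coalgebra $H$ in an abelian category, Lemma \ref{lem:add} gives an exact criterion in terms of $\Com^H$. We do not have a criterion in terms of $H$ alone, and by Example \ref{ex:nonflat} flatness is not one.

\begin{example}
Let $H=\Z e\oplus\Z g\oplus\Z x\oplus(\Z/2)y$ be the coalgebra over $\Z$ in which $e$ and $g$ are grouplike and
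\[
\Delta x=g\ot x+x\ot g,\qquad\Delta y=g\ot y+y\ot g,\qquad\varepsilon(x)=\varepsilon(y)=0.
\]
Let $X=\Z v_1\oplus\Z v_2$. Let $K\subseteq X\ot H$ be the direct sum of $X\ot e$ and of the cyclic groups generated by
\[
k_1=2v_1\ot g,\qquad k_2=v_2\ot g+2v_1\ot x,\qquad k_3=v_2\ot y.
\]
Under $X\ot\Delta$ these three elements are sent to $k_1\ot g$, to $k_2\ot g+k_1\ot x$ and to $k_3\ot g+k_2\ot y$. So $(X\ot H)/K$ is a quotient comodule. Moreover, $(X\ot\varepsilon)(K)=X$. By the dual of Lemma \ref{lem:add}, we obtain a geometric partial comodule with $X\bullet H=X\oplus(X\ot H)/K$.

If it were globalizable, then $K$ would be the image of a colinear map $h:Y\to X\ot H$. Let $\xi:Y\to Y$ and $\upsilon:Y\to Y/2Y$ be the components of the coaction at $x$ and at $y$. Choose $z$ with $h(z)=k_3$, and a representative $z'$ of $\upsilon(z)$. The $x\ot y$ component of coassociativity gives $\xi(z')\in2Y$, so $h\xi(z')\in2K$. On the other hand, colinearity gives $h(z')\equiv v_2\ot g$ modulo $2(X\ot H)$, so the coefficient $c$ of $k_2$ in $h(z')\in K$ is odd. By colinearity again, $h\xi(z')=ck_1\notin2K$. This is a contradiction, so $X$ is not globalizable.
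\end{example}

\begin{example}\label{ex:nonflat}
Let $H=\Z g_1\oplus\Z g_2\oplus(\Z/2)y$, with $g_1,g_2$ grouplike and $\Delta y=g_1\ot y+y\ot g_2$. A comodule is a pair of abelian groups $(A_1,A_2)$ with a map $A_2\to A_1/2A_1$. Consider a surjection of comodules $A\to B$, with underlying kernel $(K_1,K_2)$. Its kernel in $\Com^H$ is
\[
\big(K_1,\ K_2\times_{A_1/2A_1}K_1/2K_1\big).
\]
This maps onto $(K_1,K_2)$, because $K_1/2K_1\to A_1/2A_1\to B_1/2B_1$ is exact. By the dual of Lemma \ref{lem:add}, every geometric partial $H$-comodule is globalizable, although $H$ is not flat.
\end{example}

\begin{example}
Compact Hausdorff spaces form a lextensive Barr-exact category. Let $V=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N$. The coequalizer of the identity and of the successor map of $V$ is a point. The partial map $V\pto *$ with domain $\{\infty\}$ coequalizes this pair, but it does not factor through the point. By Theorem \ref{thm:ext} the globalization property fails, so the countable coproducts in Corollary \ref{cor:giraud}(2) cannot be omitted. Geometric partial modules over compact groups are nevertheless globalizable in this category, by Corollary \ref{cor:positive}(2).
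\end{example}

\begin{example}
In a lextensive Barr-exact category, a morphism which is both monic and epic is invertible \cite[\S A1.4]{Elephant}. This fails in the lextensive categories of posets, of small categories, of topological spaces and of affine schemes over a field. By Corollary \ref{cor:giraud}(1), none of them has the globalization property. The last two cases recover the obstruction of \cite[Proposition 3.2]{SV2} and, for commutative algebras, that of \cite[Corollary 3.7]{SV1}.
\end{example}

\begin{example}\label{ex:reduced}
Let $\cD$ be the category of reduced commutative rings, with the cartesian product. The monoidal unit is the zero ring, which admits no morphism to a nonzero ring. So the only algebra in $\cD$ is the trivial one, all geometric partial modules are global, and the globalization property holds. However, congruence modulo $4$ is an equivalence relation on $\Z$ which is not a kernel pair in $\cD$. By Proposition \ref{prop:exact}, condition (H) fails.
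\end{example}

\end{document}
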